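\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\real}{{\rm Re\,}}
\newcommand{\ima}{{\rm Im\,}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\ol}{\overline}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\title{\bf Identification of non-convex penetrable polyhedra with variable refractive index from a single far-field pattern}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of a penetrable polyhedron $D\subset\R^N$ from the far-field pattern of one incident wave at one frequency. The refractive index is unknown and bounded. We assume only that it has limits on $\partial D$ from inside and that it jumps along the edges. For $N\geq3$ and every incident wave, we prove uniqueness among polyhedra star-shaped with respect to a common ball, and among generic simplicial polyhedra of arbitrary topology. A generic polyhedron is distinguished from all other polyhedra if and only if none of its faces is the floor of a pit. In the plane, no polygon is distinguished from all other polygons. However, star-shaped polygons with real refractive index are determined by one plane wave, at all wavenumbers outside a discrete set.
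\end{abstract}

\section{Introduction and main results}\label{sec:1}

Let $D\subset\R^N$, $N\geq2$, be a bounded open set with connected exterior $D^e=\R^N\setminus\ol D$. The medium is described by a refractive index $q\in L^\infty(\R^N)$ with $\ima q\geq0$ and $q\equiv1$ in $D^e$. Fix $k>0$. An incident wave is any solution $u^{\mathrm{in}}\not\equiv0$ of $(\Delta+k^2)u^{\mathrm{in}}=0$ in $\R^N$. It generates a unique total field $u=u^{\mathrm{in}}+u^{\mathrm{sc}}\in H^2_{\mathrm{loc}}(\R^N)$ such that
\begin{equation}\label{eq:Helm}
\Delta u+k^2qu=0\quad\mbox{in }\R^N,\qquad
\lim_{|x|\to\infty}|x|^{\frac{N-1}2}\Big(\frac{\partial u^{\mathrm{sc}}}{\partial|x|}-iku^{\mathrm{sc}}\Big)=0,
\end{equation}
see \cite[Chapter 8]{CK}. By elliptic regularity, $u\in C^{1,\alpha}_{\mathrm{loc}}$ for all $\alpha<1$. The far-field pattern $u^\infty$ is defined by
\[
u^{\mathrm{sc}}(x)=|x|^{-(N-1)/2}e^{ik|x|}\big(u^\infty(x/|x|)+o(1)\big),\qquad |x|\to\infty .
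\]
We ask whether one such pattern determines $D$ when $q$ is unknown.

Building on the corner scattering theorems of \cite{BPS,PSV}, Hu, Salo and Vesalainen \cite{HSV} proved uniqueness among convex polygons and among rectangular boxes, for indices with H\"older or Sobolev regularity near the corners. Elschner and Hu treated convex polygons and convex polyhedra in $\R^3$, first with analytic indices \cite{EH15} and then with H\"older continuous ones \cite{EH18}. Salo and Shahgholian \cite{SS} showed that edges scatter in every dimension, which yields the same conclusion for convex polytopes. These uniqueness proofs need a corner of one scatterer that lies outside the other. For non-convex scatterers there may be no such corner, and what one recovers is the convex hull; see Ruff and Xiao \cite{RX}. Piecewise constant indices in certain polyhedral geometries were recovered in \cite{BL}. In the negative direction, uniqueness fails for smooth convex supports \cite{Smooth}, and for convex polygons if $q$ oscillates at the corners \cite{DDFL}.

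Our aim is to go beyond the convex hull without assuming that $q$ is piecewise constant or analytic. We use the following terminology. Suppose that $D$ is the interior of a finite union of closed $N$-simplices. Near $P\in\partial D$ it coincides with $P+C$ for an open cone $C$, the \emph{tangent cone}. We call $D$ a \emph{polyhedron} (a polygon if $N=2$) if $D^e$ is connected and if $C$ and $\R^N\setminus\ol C$ are connected for every $P\in\partial D$. The second condition holds whenever $\partial D$ is Lipschitz. Handles and several components are allowed.

The \emph{edge set} $E(D)$ consists of the boundary points at which $C$ is not a half-space. It is a finite union of flat $(N-2)$-dimensional pieces, the edges. A \emph{vertex} is a boundary point at which $C$ is not invariant under the translations along any line. A \emph{face} is the closure of a component of $\partial D\setminus E(D)$. The index $q$ is \emph{admissible} if
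\[
q(P):=\lim_{D\ni x\to P}q(x)\ \mbox{ exists for all }P\in\partial D,\qquad\mbox{and}\qquad q(P)\neq1\ \mbox{ for }P\in E(D).
\]
Without convexity, some assumption away from the vertices is needed. Otherwise one could fill a pit in a face with the background material.

In what follows, $D_1,D_2$ are polyhedra with admissible indices $q_1,q_2$. The total fields $u_j$ and far-field patterns $u_j^\infty$ belong to the same wavenumber and the same incident wave.

\begin{thm}\label{thm:star}
Let $N\geq3$ and $u_1^\infty=u_2^\infty$. Then $D_1=D_2$ in each of the following cases.
\begin{enumerate}
\item[(a)] $D_1$ and $D_2$ are star-shaped with respect to all points of a common ball.
\item[(b)] $D_1$ is convex, and $D_2$ is an arbitrary polyhedron.
\end{enumerate}
\end{thm}

If both polyhedra are convex, our proof works for all $N\geq2$ and uses admissibility only at the vertices (Lemma \ref{lem:edges}). This covers the uniqueness theorems of \cite{HSV}.

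The next two theorems settle the problem for almost all simplicial polyhedra. We call $D$ \emph{generic} if its faces are the $(N-1)$-simplices of a triangulation of $\partial D$ whose vertex coordinates are algebraically independent over $\mathbb Q$. Any polyhedron with triangulated boundary becomes generic after almost every small displacement of the vertices.

Let $F$ be a convex face of a polyhedron $D$, and let $\mathbb H_F$ be the closed half-space on the inner side of $F$. We call $F$ a \emph{floor} if
\[
\mathbb H_F\cap V\subset D\cup F\qquad\mbox{for some neighborhood $V$ of $F$}.
\]
Thus a floor is the flat bottom of a pit, with walls rising on all sides.

\begin{thm}\label{thm:generic}
Let $N\geq3$, let $D_1$ be generic, and let $D_2$ be an arbitrary polyhedron. If $u_1^\infty=u_2^\infty$, then $D_2\subset D_1$. Moreover, $D_1=D_2$ in each of the following cases.
\begin{enumerate}
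\item[(a)] The faces of $D_2$ are convex; for instance, $D_2$ is generic too.
\item[(b)] $D_1$ has no floor.
\end{enumerate}
\end{thm}

Theorems \ref{thm:star} and \ref{thm:generic} hold for every $k$ and every incident wave. In particular, the total field may vanish to any order at vertices and along whole edges. Floors are a true obstruction, and the restriction $N\geq3$ cannot be dropped.

\begin{thm}\label{thm:counter}
Let $D$ be any polygon in $\R^2$, or any polyhedron in $\R^N$, $N\geq3$, that has a floor. For every $k>0$ and every incident plane wave there are a polyhedron $D'\subsetneq D$ and indices $q$ on $D$ and $q'$ on $D'$ with the same far-field pattern. Here $q'$ is constant in $D'$, $q\in C^\alpha(\ol D)$ for all $\alpha<1$, and both have real part $>1$ and imaginary part $>0$ on the closure of their scatterer.

If $k\operatorname{diam}D\leq\pi/4$, the same holds with real indices $q,q'>1$ and a suitable incident wave. If $D$ is a polygon star-shaped with respect to a disk, then $D'$ can be chosen star-shaped with respect to a smaller concentric disk.
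\end{thm}

Consequently, for $N\geq 3$, one far-field pattern always distinguishes a generic polyhedron from all other polyhedra \emph{if and only if} it has no floor.

For lossless media, uniqueness without convexity can be restored in the plane, and no common ball is needed. The relevant quantity is the energy flux $J=\ima(\ol{u_1}\nabla u_1)$.

\begin{thm}\label{thm:real}
Let $N\geq2$, and let each $D_j$ be star-shaped with respect to some ball. Suppose that $q_j$ is real near $\partial D_j$ and that $q_j\neq1$ on $\partial D_j$. Then $u_1^\infty=u_2^\infty$ implies $D_1=D_2$, provided that
\begin{equation}\label{eq:flux}
\mbox{at each vertex $P$ of $D_1$, $J(P)$ is nonzero and parallel to no edge through $P$.}
\end{equation}
For $N=2$ this only means $J(P)\neq0$. If $u^{\mathrm{in}}=e^{ikx\cdot d}$, where $d$ is parallel to no edge of $D_1$ (any $d$ if $N=2$), then \eqref{eq:flux} fails for at most finitely many $k$ in each interval $(0,K]$.
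\end{thm}

The proofs start from a blow-up at a boundary point, as in \cite{SS}. The relations that we obtain along an edge extend the conditions for one corner in \cite{EH18,SS} and for split planar corners in \cite{RX}. Ruff and Xiao also showed that exposed vertices of two polygonal sources must coincide, and they pointed out planar configurations that their conditions do not distinguish. The use of real and imaginary parts to gain a second angular moment appears in \cite{DDFL}. For bodies of constant density in potential theory, there are the uniqueness theorems of Novikov \cite{Nov} for star-shaped bodies and of Brodskii and Strakhov \cite{BS} for polyhedra, and planar counterexamples \cite{SB}.

The main new step is the following. At a point accessible from infinity, the blow-up detects \emph{all} edges through that point, including those hidden inside the other scatterer. For $N\geq3$ we show that two different polyhedra with the same data must differ at a common accessible vertex, where this information is very restrictive.

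Section \ref{sec:2} contains the local results. Theorems \ref{thm:star} and \ref{thm:generic} are proved in Section \ref{sec:3}, Theorem \ref{thm:real} in Section \ref{sec:4}, and Theorem \ref{thm:counter} in Section \ref{sec:5}.

\section{Proofs of the local results}\label{sec:2}

In Sections \ref{sec:2}--\ref{sec:4} we assume that $u_1^\infty=u_2^\infty$. Let $G$ be the unbounded component of $\R^N\setminus(\ol D_1\cup\ol D_2)$. Rellich's lemma gives $u_1=u_2$ in $G$. An entire radiating solution of the Helmholtz equation is zero, so $u_j\not\equiv0$. By unique continuation, $u_j$ vanishes on no open set.

Whenever we work at a point $P\in\partial G$, we move it to the origin and use the following notation. If $P\in\partial D_j$, then $C_j$ is the tangent cone and $c_j=q_j(P)-1$. Otherwise $P\in D_j^e$, and we put $C_j=\emptyset$, $c_j=0$. We set
\[
\sigma=c_1\chi_{C_1}-c_2\chi_{C_2}.
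\]
Edge sets and faces of cones are defined as for polyhedra. Let $\cH$ be the family of hyperplanes spanned by the faces of $C_1$ and $C_2$. A point is \emph{regular} if it lies in no intersection of members of $\cH$ of codimension $\geq3$. The regular points of each $\Pi\in\cH$ form a connected dense subset of $\Pi$. Near a regular point of $E(C_j)$, the cone $C_j$ is a wedge, that is, the product of $\R^{N-2}$ with one sector of opening $\neq\pi$.

\begin{lem}\label{lem:cone}
Let $C$ be the tangent cone of a polyhedron at a point of its edge set.
\begin{enumerate}
\item[(i)] $\partial C$ contains no hyperplane.
\item[(ii)] The regular points of $E(C)$ are dense in $E(C)$.
\item[(iii)] If $E(C)$ is invariant under the translations along a line, then so is $C$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\partial C$ contained a hyperplane, the connected sets $C$ and $\R^N\setminus\ol C$ would lie on its two sides, and $C$ would be a half-space. This proves (i).

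Let $\Pi$ be the plane of a face. The regular points near which $\partial C$ coincides with $\Pi$ form a nonempty open subset of the regular points of $\Pi$. By (i) it is a proper subset, so it has a regular boundary point. At that point $C$ is a wedge with one face in $\Pi$. Applying this to the tangent cone of $C$ at any point of $E(C)$ gives (ii). In (iii), the line is parallel to the axis of each wedge, hence to every face.
\end{proof}

\begin{lem}\label{lem:blow}
Let $P=0\in\partial G$. Suppose that $\Delta v_j+k^2q_jv_j=0$ in a ball around $0$, that $v_1\not\equiv0$, and that $v_1=v_2$ on the part of the ball in $G$. Then $v_j=H+o(|x|^n)$ for $j=1,2$, where $H\neq0$ is a harmonic polynomial, homogeneous of some degree $n$. Moreover, there is $W\in C^1(\R^N)$ which vanishes on a nonempty open cone and satisfies $\Delta W=\sigma H$.
\end{lem}

\begin{proof}
Let $\Phi$ be the fundamental solution of $\Delta$. Let $\Phi_l(x,y)$ be $\Phi(x-y)$ minus its Taylor polynomial of degree $l$ at $x=0$. The subtracted polynomial is harmonic in $x$. The kernel $\Phi_l$ is homogeneous of degree $2-N$ in $(x,y)$, and
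\begin{equation}\label{eq:kernel}
|\Phi_l(x,y)|\leq C|x|^{l+1}|y|^{1-N-l},\qquad |y|\geq2|x|.
\end{equation}

We first recall why $v=v_j$ has a harmonic leading term (cf.\ \cite{CF}). We may assume $v(0)=0$. By strong unique continuation \cite{Ar}, $v$ vanishes to finite order. So there is a non-integer $s>0$ with $v=O(|x|^s)$ but $v\neq O(|x|^{s+2})$. For $l=\lfloor s\rfloor+2$, the integral $\int|\Phi_l(x,y)||y|^sdy$ converges and equals $C|x|^{s+2}$. Since $|\Delta v|\leq C|x|^s$, the function $v$ is the sum of a harmonic function and a term $O(|x|^{s+2})$. This gives the leading term. Near $0$ the set $G$ contains a nonempty open cone $\Gamma$, so the leading terms of $v_1$ and $v_2$ agree.

Put $w=k^{-2}(v_2-v_1)$, and let $f$ be the restriction of
\[
\Delta w=(q_1-q_2)v_1-k^2q_2w
\]
to a small ball around $0$. The functions $f_r(x)=r^{-n}f(rx)$ satisfy $|f_r|\leq C|x|^n$ and converge almost everywhere to $\sigma H$ as $r\to0$. By \eqref{eq:kernel} and dominated convergence,
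\[
V_r(x)=\int_{|y|<1}\Phi(x-y)f_r(y)\,dy+\int_{|y|>1}\Phi_{n+2}(x,y)f_r(y)\,dy
\]
converges pointwise to the same expression $V$ formed with $\sigma H$. We have $V\in C^1$ and $\Delta V=\sigma H$. Since $w-\Phi*f$ is harmonic near $0$,
\[
r^{-n-2}w(rx)=V_r(x)+p_r(x)+O(r),\qquad |x|<1,
\]
with harmonic polynomials $p_r$ of degree $\leq n+2$. The left side vanishes for $x\in\Gamma$. Hence $p_r$ converges pointwise on an open set, and therefore converges to a harmonic polynomial $p$. The function $W=V+p$ is harmonic in $\Gamma$ and vanishes there for $|x|<1$, so it vanishes in $\Gamma$.
\end{proof}

Let $y$ be a regular point lying on at least two members $\Pi_1,\dots,\Pi_M$ of $\cH$. Use orthogonal coordinates $(z,x'')\in\C\times\R^{N-2}$ in which $\Pi_i=\{z\in e^{i\theta_i}\R\}$. A small positively oriented loop around the axis $\{z=0\}$ at $y$ crosses $\Pi_i$ twice. Let $a_i$ be the sum of the two jumps of $\sigma$ at these crossings. Then $\sum a_i=0$, and the vector $a=a(y)$ has the form
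\begin{equation}\label{eq:a}
a=c_1b_1-c_2b_2 .
\end{equation}
Here $b_j=0$ if $y\notin E(C_j)$. Otherwise $b_j$ has the entries $1$ and $-1$ at the two planes that bound the wedge of $C_j$, and zeros elsewhere. Define
\[
g_0(\theta)=\sin^2\theta,\qquad g_m(\theta)=(m+1)^2\sin^2\theta-\sin^2((m+1)\theta)\quad(m\geq1).
\]
Each $g_m$ is a polynomial in $\cos^2\theta$ with integer coefficients, and $g_m(\theta)>0$ for $\theta\notin\pi\mathbb Z$.

\begin{lem}\label{lem:relation}
For each such $y$ there is an integer $m\geq0$ with
\begin{equation}\label{eq:Q}
\sum_{i<l}a_ia_l\,g_m(\theta_i-\theta_l)=0.
\end{equation}
In particular, if $a(y)$ has at most two nonzero entries, then $a(y)=0$.
\end{lem}

\begin{proof}
Take $H$ and $W$ from Lemma \ref{lem:blow}, for instance with $v_j=u_j$.

{\bf Step 1. $W$ is piecewise polynomial.} For a hyperplane $\Pi=\{\ell=0\}$ and a polynomial $h$, let $T_\Pi h$ be the polynomial divisible by $\ell^2$ whose Laplacian is $h$. It exists and is unique, since $p\mapsto\Delta(\ell^2p)$ is injective on the homogeneous polynomials of each degree.

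The function $\sigma$ is constant on each chamber cut out by $\cH$, and $W=0$ on one chamber. Suppose that $W$ equals a polynomial $p$ on a chamber, and that $\sigma$ jumps by $s$ when we pass through a wall in $\Pi$ to the next chamber. There $W-p-sT_\Pi H$ is harmonic with zero Cauchy data on the wall, so it vanishes. Thus $W$ is a polynomial on every chamber. Going once around $y$ gives
\begin{equation}\label{eq:loop}
\sum_i a_iT_{\Pi_i}H=0.
\end{equation}

{\bf Step 2. Reduction to the plane.} Let $H_m(z,x'')$ be the nonzero part of $H$ of lowest degree $m$ in $(z,\bar z)$. It is harmonic in $z$. Comparing degrees in $(z,\bar z)$ shows that the lowest part of $T_{\Pi_i}H$ is obtained by applying the planar operator $T_{\Pi_i}$ to $H_m(\cdot,x'')$. Fixing a suitable $x''$, we obtain \eqref{eq:loop} in the plane, with a polynomial $Az^m+B\bar z^m\not\equiv0$ in place of $H$.

Put $\lambda_l=e^{2i\theta_l}$ and $\mu_p=\sum_la_l\lambda_l^p$. Direct differentiation shows that
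\[
4(m+1)(m+2)\,T_{\Pi_l}z^m=(m+2)z^{m+1}\bar z-(m+1)\lambda_l^{-1}z^{m+2}-\lambda_l^{m+1}\bar z^{m+2},
\]
and $T_{\Pi_l}\bar z^m$ is the complex conjugate of $T_{\Pi_l}z^m$. Hence the planar relation reads
\begin{equation}\label{eq:system}
(m+1)\mu_{-1}A+\mu_{-m-1}B=0,\qquad \mu_{m+1}A+(m+1)\mu_1B=0.
\end{equation}
For $m=0$ we get $\mu_{\pm1}=0$. For $m\geq1$ we get $(m+1)^2\mu_1\mu_{-1}=\mu_{m+1}\mu_{-m-1}$. Since $\sum a_l=0$, we have $\mu_p\mu_{-p}=-4\sum_{i<l}a_ia_l\sin^2(p(\theta_i-\theta_l))$, and \eqref{eq:Q} follows. The last assertion follows from $\sum a_l=0$ and the positivity of $g_m$.
\end{proof}

\begin{lem}\label{lem:edges}
At every $P\in\partial G$ we have $E(C_1)=E(C_2)$. In particular, $P$ is a vertex of $D_1$ if and only if it is a vertex of $D_2$. Moreover, $\conv\ol D_1=\conv\ol D_2$, and this last statement requires admissibility only at the vertices.
\end{lem}

\begin{proof}
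Let $y\in E(C_1)\setminus E(C_2)$ be regular. Then $P\in E(D_1)$, so $c_1\neq0$. By \eqref{eq:a}, $a(y)$ has exactly two nonzero entries, contrary to Lemma \ref{lem:relation}. Edge sets are closed, so Lemma \ref{lem:cone}(ii) and symmetry give $E(C_1)=E(C_2)$. The statement on vertices follows from Lemma \ref{lem:cone}(iii).

If the convex hulls differed, some extreme point $P$ of $\conv(\ol D_1\cup\ol D_2)$ would be a vertex of one polyhedron and lie in the exterior of the other. As $P\in\partial G$, this contradicts the first part, which uses the indices only at $P$.
\end{proof}

We say that $P\in\partial G$ is \emph{balanced} if $a(y)=0$ for all $y$ as above. A loop crosses the two halves of $\Pi_i$ in opposite directions. So in the balanced case the jump of $\sigma$ across any $\Pi=\{\ell_\Pi=0\}\in\cH$ is locally constant near regular points, and hence constant on $\Pi$. Therefore
\begin{equation}\label{eq:balanced}
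\sigma=s_0+\sum_{\Pi\in\cH}s_\Pi\operatorname{sgn}\ell_\Pi\quad\mbox{a.e., with constants $s_0,s_\Pi$.}
\end{equation}

A \emph{lid of $D_1$} is a component $U$ of $\Pi\setminus\ol D_2$, for some affine hyperplane $\Pi$, such that $U\subset\partial G$ and $\partial D_1$ coincides with $\Pi$ near every point of $U$. Lids of $D_2$ are defined symmetrically. A lid is bounded. Its \emph{corners} are the extreme points of $\conv\ol U$, and they lie in $\ol U\subset\partial G$.

\begin{lem}\label{lem:lid}
Every point of $\partial G\setminus\ol D_2$ lies in a lid of $D_1$. If $D_1$ has no lid, then $D_1\subset D_2$. If $N\geq3$, every corner of a lid is a vertex of both $D_1$ and $D_2$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:edges}, $\partial G\setminus\ol D_2\subset\partial D_1\setminus E(D_1)$. Take $x\in\partial G\setminus\ol D_2$. Let $\Pi$ be the tangent plane at $x$, and let $U$ be the component of $\Pi\setminus\ol D_2$ containing $x$. Consider the points of $U\cap\partial G$ near which $\partial D_1$ coincides with $\Pi$. They form an open subset of $U$, which is also closed in $U$ by the inclusion above. So $U$ is a lid.

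If there is no lid, then $G$ is open and closed in $D_2^e$. Hence $G=D_2^e$ and $D_1\subset D_2$.

Let $N\geq3$, and let $P=0$ be a corner of $U$. Near $0$, the set $U$ is a union of components of $\Pi\setminus\ol C_2$. Suppose that $P$ is not a vertex. We claim that $C_2$ is invariant along a line in $\Pi$. If $E(C_2)=\emptyset$, then $C_2$ is empty or a half-space, and the claim holds because $N\geq3$. Otherwise Lemmas \ref{lem:edges} and \ref{lem:cone}(iii) show that $C_1$ and $C_2$ are invariant along a common line. This line is parallel to $\Pi$, which is a face plane of $C_1$. The claim implies that $\ol U$ contains a segment centered at $P$, which is impossible at a corner.
\end{proof}

\section{Proofs in higher dimensions}\label{sec:3}

In this section $N\geq3$.

\begin{proof}[Proof of Theorem \ref{thm:star} under assumption (a)]
Suppose that $D_1\neq D_2$. By Lemma \ref{lem:lid} we may assume that $D_1$ has a lid $U\subset\Pi$. Let $P=0$ be a corner of $U$. Let the $x_N$-axis point from the center of the common ball towards $P$. Then
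\[
C_j=\{(x',x_N):x_N<f_j(x')\},\qquad j=1,2,
\]
with positively homogeneous Lipschitz functions $f_j$, and $\Pi$ is the graph of a linear function $\ell$. Near $0$, the lid contains the graph of $\ell$ over a component $V$ of $\{f_2<\ell\}$. On $V$ we have $f_1=\ell$.

The graph of $f_2$ over $V$ thus lies in the open set $C_1$, and so it misses $E(C_1)=E(C_2)$. Hence $\ell-f_2$ agrees on $V$ with a linear function. This function is positive on $V$ and zero on $\partial V$, so $V$ is a half-space of $\R^{N-1}$. Since $N\geq3$, the set $\ol U$ contains a segment centered at $P$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:star} under assumption (b)]
Lemma \ref{lem:edges} gives $D_2\subset D_1$. If $D_1\neq D_2$, then $D_1$ has a lid. At one of its corners, $\ol C_1$ is a convex cone containing no line, and $\emptyset\neq C_2\subsetneq C_1$. The set $\partial C_2\cap C_1$ is nonempty and misses $E(C_2)=E(C_1)$. Let $\Pi$ be its tangent plane at some point. By connectedness, all of $\Pi\cap C_1$ lies in $\partial C_2$. So the connected cone $C_2$ lies on one side of $\Pi$.

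The cone $\ol C_1$ has an extreme ray strictly on the other side. Since $N\geq3$, this ray belongs to $E(C_1)$. It does not belong to $E(C_2)$, a contradiction.
\end{proof}

For generic polyhedra we compare the relations \eqref{eq:Q} on two different edges. Note that no $N+1$ vertices of a generic polyhedron lie in a hyperplane, and that its edges are the $(N-2)$-simplices of the triangulation.

\begin{lem}\label{lem:generic}
If $D_1$ is generic, then every vertex $P\in\partial G$ of $D_1$ is balanced.
\end{lem}

\begin{proof}
By Lemma \ref{lem:edges}, $c_1c_2\neq0$. It suffices to show that the wedges of $C_1$ and $C_2$ along each edge $\rho\ni P$ of $D_1$ are bounded by the same two hyperplanes. Indeed, $a(y)$ then always has at most two nonzero entries, and Lemma \ref{lem:relation} applies. By Lemma \ref{lem:cone}(iii), both wedges are constant along the relative interior of $\rho$.

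{\bf Step 1. The possible face planes.} Choose an $(N-3)$-simplex $\tau$ with $P\in\tau\subset\rho$; for $N=3$ it is $\{P\}$. Let $\rho_i=\conv(\tau\cup\{v_i\})$, $1\leq i\leq p$, be the edges containing $\tau$, with $\rho_1=\rho$. Let $\Pi_{il}$ be the hyperplane through $\tau,v_i,v_l$. For fixed $i$ these hyperplanes are distinct.

At an interior point of $\tau$, the tangent cones of $C_1$ and $C_2$ are invariant along $\tau$, by Lemma \ref{lem:cone}(iii). Projecting along $\tau$ gives two cones in $\R^3$, whose edges are the rays through the images of $v_1,\dots,v_p$. Each face of either cone is a planar sector between two of these rays. The two rays are different, by Lemma \ref{lem:cone}(i). Hence both wedges along $\rho_i$ are bounded by planes $\Pi_{il}$, $l\neq i$.

{\bf Step 2. A resultant.} For $i=1,2$, let $\theta^i_l$ be the angle of $\Pi_{il}$ around $\rho_i$. Let $b^i_1,b^i_2$ be the vectors in \eqref{eq:a} along $\rho_i$, now indexed by $l\neq i$, and put $a^i(t)=tb_1^i-b_2^i$. By Lemma \ref{lem:relation} there are $m_1,m_2$ such that the polynomials
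\[
R_i(t)=\sum_{l<l'}a^i_l(t)\,a^i_{l'}(t)\,g_{m_i}(\theta^i_l-\theta^i_{l'}),\qquad i=1,2,
\]
have the common root $t=c_1/c_2$. Both have degree exactly two, by the positivity of $g_m$.

Fix the integers $m_i$ and the integer vectors $b^i_j$, and regard the vertices as variables. The squared cosine of the angle between two hyperplanes spanned by vertices is a rational function of the coordinates, with rational coefficients. Hence so is the resultant of $R_1$ and $R_2$. It vanishes at a point with algebraically independent coordinates, so it vanishes identically.

{\bf Step 3. Moving the vertices.} Keep $\tau,v_1,v_2$ fixed, and move each $v_l$, $l\geq3$, slightly within $\Pi_{2l}$. This does not change $R_2$ or its roots $t',t''$. Since $v_1\notin\Pi_{2l}$, the angles $(\theta^1_3,\dots,\theta^1_p)$ fill an open set, and on this set $R_1(t')R_1(t'')=0$. Each factor is an analytic function of the differences of the angles. So one factor, say $R_1(t')$, vanishes for all real $\theta^1_2,\dots,\theta^1_p$.

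Take $\theta^1_l=\pi/2$ and all other angles zero. As the entries of $a^1(t')$ sum to zero, we get $a^1_l(t')^2g_{m_1}(\pi/2)=0$. This holds for every $l$, so $t'b^1_1=b^1_2$. Thus the two wedges along $\rho$ are bounded by the same planes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
Let $U\subset\Pi$ be a lid of either polyhedron, and let $P$ be any of its corners. By Lemmas \ref{lem:lid} and \ref{lem:generic}, $P$ is a common vertex and is balanced. The jump of $\sigma$ across $U$ is $\pm c_1$ or $\pm c_2$. So \eqref{eq:balanced} shows that
\begin{equation}\label{eq:jump}
\sigma\mbox{ has a nonzero jump across almost every point of }\Pi.
\end{equation}

{\bf Step 1. $D_2\subset D_1$.} Suppose that $U$ is a lid of $D_2$. By Lemma \ref{lem:cone}(i) and \eqref{eq:jump}, $\chi_{C_1}$ jumps across an open piece of $\Pi$. So $\Pi$ contains a face $F$ of $D_1$. The corners of $U$ are vertices of $D_1$ lying in $\Pi$, hence vertices of $F$. It follows that $U\subset F$, although $U\cap\ol D_1=\emptyset$. Thus $D_2$ has no lid, and $D_2\subset D_1$.

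{\bf Step 2. If $D_2\neq D_1$, then $D_1$ has a floor.} In this case $D_1$ has a lid $U$, lying in the plane $\Pi$ of a face $F$. The lid has at least $N$ corners, so these are exactly the vertices of $F$. At each of them, \eqref{eq:jump} gives
\begin{equation}\label{eq:ceiling}
\Pi\setminus F\subset\partial D_2\subset\ol D_1\qquad\mbox{near }P.
\end{equation}
Hence $\Pi\subset\ol C_1$. The connected set $\R^N\setminus\ol C_1$ must then lie on the outer side of $F$. So $\mathbb H_F\subset\ol D_1$ near each vertex of $F$. The tangent cone of $D_1$ is constant along each open simplex of the triangulation, so this inclusion holds in an open neighborhood $V$ of all of $F$.

Let $x\in\partial D_1\cap\mathbb H_F\cap V$. Near $x$, the open simplex containing $x$ cannot enter the interior of $\mathbb H_F$. It therefore lies in $\Pi$, and hence in $F$. Thus $F$ is a floor, which proves case (b).

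{\bf Step 3. If $D_2\neq D_1$, then $D_2$ has a non-convex face.} Near a vertex $P$ of $F$, the set $\Pi\setminus F$ is connected and lies in $D_1$. By Lemma \ref{lem:edges} it misses $E(D_2)$, and by \eqref{eq:ceiling} it lies in a single face of $D_2$. If this face were convex, it would contain a neighborhood of $P$ in $\Pi$. It would then meet $U\subset D_2^e$, which is impossible. This proves case (a).
\end{proof}

\section{Proof for lossless media}\label{sec:4}

\begin{proof}[Proof of Theorem \ref{thm:real}]
We proceed in four steps.

{\bf Step 1. Every vertex $P\in\partial G$ is balanced.} The point $P$ is a vertex of both polyhedra, and $u_1(P)\neq0$ by \eqref{eq:flux}. The indices are real near $P$. So Lemma \ref{lem:blow} applies separately to the real parts and to the imaginary parts of $u_j/u_1(P)$. The leading terms are $1$ and $J(P)\cdot x/|u_1(P)|^2$. Hence \eqref{eq:loop} holds with $H=1$ and with $H=J(P)\cdot x$.

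Let $y$ be a regular point of $E(C_1)$. The choice $H=1$ gives $\mu_{\pm1}=0$. By \eqref{eq:flux}, $J(P)\cdot x=Az+\bar A\bar z+\xi\cdot x''$ with $A\neq0$. Since $T_{\Pi_l}(\xi\cdot x'')=(\xi\cdot x'')T_{\Pi_l}1$, the last term drops out of \eqref{eq:loop}. Now \eqref{eq:system} with $m=1$ gives $\mu_{\pm2}=0$. Thus $\sum_la_l\lambda_l^p=0$ for $|p|\leq2$. The $\lambda_l$ are distinct and at most four $a_l$ are nonzero, so $a(y)=0$ by the Vandermonde determinant.

In Steps 2 and 3 the two scatterers play symmetric roles.

{\bf Step 2. An oppositely oriented face.} Let $P_0$ be a vertex of $\conv(\ol D_1\cup\ol D_2)$. At $P_0$, the function $\sigma$ is supported in a closed convex cone containing no line, while $\sigma(x)+\sigma(-x)$ is constant by \eqref{eq:balanced}. Hence $\sigma=0$, that is, $C_1=C_2$ and $c_1=c_2$. The boundaries $\partial D_j$ are connected, so the boundary values of $q_1-1$ and $q_2-1$ all have the same sign.

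Suppose that $D_1\neq D_2$. We claim that, after relabeling, $D_2$ has a lid $U\subset\Pi$ with outer normal $\nu$, and $D_1$ has a face in $\Pi$ with outer normal $-\nu$.

If $N\geq3$, take any lid, say of $D_2$, and work at one of its corners. By \eqref{eq:balanced}, the jump of $\sigma$ across $\Pi$ in the direction $\nu$ equals $c_2$ on all of $\Pi$. On the nonempty open set $\Pi\setminus\partial C_2$, this jump comes from $c_1\chi_{C_1}$. Since $c_1c_2>0$, the vector $\nu$ points into $C_1$ there.

If $N=2$, let $\Sigma$ be the set of points of $\partial G$ near which $D_1$ and $D_2$ coincide. It is open in $\partial D_1$ and contains $P_0$. It is not all of $\partial D_1$, because both boundaries are connected and $D_1\neq D_2$. At an endpoint of $\Sigma$ we have $C_j=\{0<\theta<\omega_j\}$ in suitable polar coordinates, with $\omega_1<\omega_2$ after relabeling. This point is a vertex, hence balanced, and \eqref{eq:a} forces $\omega_2=\omega_1+\pi$. Near this point, the side $\theta=\omega_2$ lies in $\partial G\setminus\ol D_1$, hence in a lid of $D_2$. The side $\theta=\omega_1$ of $D_1$ lies on the same line and has the opposite normal. The claim is proved.

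{\bf Step 3. End of the uniqueness proof.} Let $O$ be the center of a ball with respect to which $D_1$ is star-shaped. It lies strictly on the inner side of every face of $D_1$, hence on the side of $\Pi$ into which $\nu$ points. Consider the bounded open set
\[
Z=\{O+s(x-O):x\in U,\ 0<s<1\}.
\]
The relative boundary of $U$ lies in $\ol D_1$, so $\partial Z\subset\ol D_1\cup\ol U$. Thus $\partial Z$ misses $G$. But $Z$ contains $x+\varepsilon\nu\in G$ for $x\in U$ and small $\varepsilon>0$. Hence $G\subset Z$, which is absurd.

{\bf Step 4. Plane waves.} The Lippmann--Schwinger equation for $u_1$ depends analytically on $k>0$ and is always uniquely solvable. So $J(P)$ is real-analytic in $k$. As $k\to0$, the same equation gives $u_1=1+O(k)$ and $\nabla u_1=ikd+O(k^2)$ on $\ol D_1$. Therefore $J(P)=kd+O(k^2)$. For each of the finitely many pairs of a vertex and an edge through it, the component of $J(P)$ normal to the edge is thus analytic in $k$ and nonzero for all small $k>0$. It has finitely many zeros in $(0,K]$.
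\end{proof}

\section{Proof of non-uniqueness}\label{sec:5}

We first construct bodies with equal exterior Newtonian potentials. For bounded functions $f,g$ supported in $\ol D$, write $f\sim g$ if $f-g=\Delta\psi$ for some $\psi$ supported in $\ol D$. We use two rules.

\begin{enumerate}
\item[(R1)] Let $f$ have compact support in $D$, and let $\eta$ be a radial mollifier of radius less than the distance from this support to $\partial D$. Then $f\sim f*\eta$, by the mean value property of $\Phi$.
\item[(R2)] In orthogonal coordinates $(x',t)$, fix $\zeta\in C_{\mathrm c}^\infty(\R^{N-1})$ with $\operatorname{supp}\zeta\times[0,t_0]\subset\ol D$. Let $|b|\leq1$ and $\operatorname{supp}b\subset[0,Ch]$, with $h$ small. Then $\zeta(x')b(t)\sim g$ for some $g\in C^1(\R^N)$ with $\sup|g|=O(h)$.
\end{enumerate}

To prove (R2), choose $r\in C_{\mathrm c}^\infty(0,t_0)$ of size $O(h)$ with the same moments of orders $0$ and $1$ as $b$. Then $b-r=p''$ for a function $p=O(h)$ supported in $[0,t_0]$. We have $\Delta(\zeta p)=\zeta b-g$ with $g=\zeta r-p\Delta\zeta$.

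\begin{lem}\label{lem:potential}
Let $D$ be as in Theorem \ref{thm:counter}. For small $h>0$ there are polyhedra $D_h\subsetneq D$ and uniformly bounded Lipschitz functions $M_h\geq1/2$ on $\ol D$ such that
\[
\chi_{D_h}\sim M_h\chi_D,\qquad\mbox{and}\qquad \chi_{D_h}\to1,\quad M_h\to1\quad\mbox{a.e.\ in $D$ as }h\to0.
\]
\end{lem}

\begin{proof}
{\bf Case 1. $D$ has a floor $F$.} Choose coordinates with $\mathbb H_F=\{t\geq0\}$. Take a convex polytope $F'\subset\R^{N-1}$ containing $F$ in its interior, and $t_0>0$, such that $F'\times[0,t_0]\subset D\cup F$. We hollow out a thin chamber under the floor:
\[
K_h=F'\times[0,h],\qquad D_h=D\setminus K_h .
\]

We check that $D_h$ is a polyhedron. The chamber is joined to $D^e$ through $F$, so $D_h^e$ is connected. At points of $\partial K_h\setminus F$, the tangent cone of $D_h$ is the exterior of a convex cone. At a relative boundary point of $F$ it is $C\cap\{t<0\}$, where $C$ is the tangent cone of $D$. The exterior of this cone is connected through $F$. The cone itself is connected because $C$ and $C\cap\{t=0\}$ are connected; the latter set is the complement of a proper convex cone in $\R^{N-1}$.

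Choose a smooth $\zeta$ supported in $F'$ and equal to $1$ near $F$. Then
\[
\chi_{K_h}=\zeta(x')\chi_{[0,h]}(t)+(1-\zeta)\chi_{K_h}.
\]
Apply (R2) to the first term. The second is supported in a fixed compact subset of $D$ and has $L^1$ norm $O(h)$, so we apply (R1) to it with a fixed $\eta$. This gives $\chi_{D_h}\sim M_h\chi_D$ with $M_h=1+O(h)$ of class $C^1$.

{\bf Case 2. $D$ is a polygon.} On each side of $D$, erect inwards the closed isosceles triangle with base angle $h$. Let $D_h$ be $D$ with these triangles removed. For small $h$ it is a polygon whose closure meets $\partial D$ only at the vertices. For each vertex $P$ of $D$, fix a cutoff $0\leq\zeta_P\leq1$, equal to $1$ near $P$ and supported in a small disk. Put $\zeta_0=1-\sum_P\zeta_P$.

In the disk around $P$, the sets $D$ and $D_h$ are the sectors $|\theta|<\omega/2$ and $|\theta|<\omega/2-h$. Put $\kappa=\sin(\omega-2h)/\sin\omega=1+O(h)$. On $(-\omega/2,\omega/2)$, the right side of
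\[
y''+4y=\chi_{\{|\theta|<\omega/2-h\}}-\kappa
\]
is orthogonal to $\cos2\theta$ and $\sin2\theta$, and has $L^1$ norm $O(h)$. So there is a solution with $y,y'=O(h)$ and $y=y'=0$ at both ends. The function $\zeta_Pr^2y(\theta)$, extended by zero, is $C^{1,1}$. Taking its Laplacian gives
\[
\zeta_P\chi_{D_h}\sim(\zeta_P+e_P)\chi_D,\qquad e_P\mbox{ Lipschitz},\quad \sup|e_P|=O(h).
\]

Next apply (R1), with a radius at most $h$. It gives $\zeta_0\chi_{D_h}\sim m_h$, where $m_h$ is smooth and $0\leq m_h\leq1$. Moreover, $m_h=\zeta_0+O(h)$ at the points of $D$ whose distance to $\partial D$ is at least $Ch$.

The remaining points of $\ol D$ with $\zeta_0\neq0$ lie in strips $I\times[0,Ch]$. Here $I$ is a fixed compact interval inside a side, and $t$ is the inward normal coordinate. For each side, choose $0\leq\zeta\leq1$ supported inside the side and equal to $1$ on $I$. Let $b$ equal $1$ on $[0,Ch]$, decrease linearly to $0$ on $[Ch,2Ch]$, and vanish elsewhere. By (R2), $\zeta b-g\sim0$. The function
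\[
M_h=\sum_P(\zeta_P+e_P)+m_h+\sum_{\rm sides}(\zeta b-g)
\]
is Lipschitz on $\ol D$, satisfies $M_h\geq1-O(h)$ there, and has the other required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
By Lemma \ref{lem:potential}, $\phi=\Phi*(\chi_{D_h}-M_h\chi_D)$ is supported in $\ol D$. It belongs to $W^{2,p}$ for all $p<\infty$. As $h\to0$, we have $\Delta\phi\to0$ in $L^{2N}$, and hence $\nabla\phi\to0$ uniformly. Fix $h$ with $k\sup|\nabla\phi|\leq1/10$. Put
\[
D'=D_h,\qquad \gamma=1+i,\qquad q'=1+\varepsilon\gamma\chi_{D'},\qquad\varepsilon>0 .
\]
Let $v$ be the total field for $q'$ and the incident wave $e^{ikx\cdot d}$. As $\varepsilon\to0$, it converges to the incident wave in $C^1(\ol D)$. So $v\neq0$ and $|\nabla v/v|\leq k+o(1)$ on $\ol D$.

Define $u=v\exp(\varepsilon\gamma k^2\phi)$. A direct computation gives $\Delta u+k^2qu=0$, where $q=1$ in $D^e$ and
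\[
q=1+\varepsilon\gamma(M_h-e)\quad\mbox{in }D,\qquad e=2\nabla\phi\cdot\frac{\nabla v}{v}+\varepsilon\gamma k^2|\nabla\phi|^2 .
\]
Here $e\in C^\alpha(\ol D)$ for all $\alpha<1$, and $|e|<1/4$ for small $\varepsilon$. As $M_h\geq1/2$, we get $\real q>1$ and $\ima q>0$ on $\ol D$. Since $u=v$ in $D^e$, the function $u$ is the total field for $q$ and the same incident wave, and the far-field patterns agree.

For real indices take $\gamma=1$, and move the origin into $D$. Let $v$ be the real part of the total field for $q'$ and $e^{ikx\cdot d}$. Then $v\to\cos(kx\cdot d)$ in $C^1(\ol D)$. If $k\operatorname{diam}D\leq\pi/4$, the bounds on $v$ remain valid, and the same formula gives a real $q>1$. Let $\Psi$ be the outgoing solution of $(\Delta+k^2)\Psi=-\delta$. Then $v$ and $u$ are the total fields for the incident wave $v-k^2\Psi*((q'-1)v)$. This wave is nontrivial because $v\not\equiv0$.

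Finally, a polygon with connected boundary is star-shaped with respect to an open disk exactly when the disk lies on the inner side of all lines containing its sides. The lines of $D_h$ converge to those of $D$. This gives the last assertion for small $h$.
\end{proof}

\section{Concluding remarks}

In dimensions $N\geq3$, one far-field pattern determines far more than the convex hull of a polyhedral scatterer, even when the index is merely bounded in the interior. For generic polyhedra, floors are the only obstruction. The proof of Theorem \ref{thm:star}(a) uses only that, at each common vertex, both polyhedra lie below Lipschitz graphs in the same direction. It therefore applies to all pairs with this property, whatever their topology.

Three questions are not answered here. We do not know whether the common ball in Theorem \ref{thm:star}(a) can be dropped without the hypotheses of Theorem \ref{thm:real}. We have not classified the non-generic polyhedra that fail to be determined. Finally, the examples in Theorem \ref{thm:counter} use either absorption or a standing total field. They leave open whether Theorem \ref{thm:real} extends to all polyhedra.

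\end{document}
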